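# Modified wave operators for the wave–Klein–Gordon system with scattering data of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct modified wave operators for the quasilinear wave–Klein–Gordon system in three dimensions, with no smallness assumption on either component of the scattering data. The data need only two spatial weights, and the wave may have a Coulomb tail. The solution is unique among sufficiently regular dispersive solutions that approach the profile at any polynomial rate.

## 1. Introduction

On $\mathbb R^{1+3}$, with $\Box=\partial_t^2-\Delta$, we study real solutions of
$$\Box u=Q(v,v),\qquad(\Box+1)v=u\,\mathcal Bv,\tag{1}$$
where
$$Q(v,v')=A^{\mu\nu}\partial_\mu v\,\partial_\nu v'+A_*vv',\qquad \mathcal B=B^{\mu\nu}\partial_\mu\partial_\nu+B_*.$$
The coefficients are real constants, $A$ and $B$ are symmetric, and $B^{00}=0$ as in [O]. Put $|B|=\max|B^{\mu\nu}|$.

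### Previous results

System (1) models the Einstein–Klein–Gordon equations. Small solutions are global [LM, IP] and exhibit modified scattering [IP]. For the converse problem, constructing a solution with prescribed asymptotics, the best results known to me are the following.

* Ouyang [O] constructs the modified wave operator for **sufficiently small** data in a space $Y_1\times Y_2$ defined by three vector fields and up to 70 derivatives. The convergence rate is $t^{-8\cdot10^{-8}}$. The proof is written for $Q(v,v)=|\partial v|^2+v^2$ and $\mathcal B=\Delta$.
* Chen and Lindblad [CL] give a physical-space construction with precise pointwise asymptotics, again for **small** data. They treat $Q(v,v)=(\partial_tv)^2+v^2$ and $\mathcal B=1$, and remark that the method extends to the quasilinear case.

The recent construction of Borges [Bo] for a Dirac–wave system also requires smallness. Smallness has been removed for several Schrödinger-type problems [GV, SW]. We remove it for (1).

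### Data and asymptotic profile

Write $D=-i\nabla$, $\partial=(\partial_t,\nabla)$, $\partial^{\le1}f=(f,\partial f)$ and $I_\tau=[\tau,2\tau]$. The Fourier transform is unitary. The notation $X\lesssim t^{a+}$ means $X\le C_\eta t^{a+\eta}$ for every $\eta>0$. Constants may depend on the data and the coefficients.

Let $0\le\varphi\le1$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\varphi_t=\varphi(\langle t\rangle^{7/8}D)$ and $\|c\|_{(m)}=\|\langle\xi\rangle^mc\|_{H^2(\mathbb R^3_\xi)}$.

Scattering data are pairs $(F,G)$ of complex functions with finite norms
$$\|F\|_{\mathcal W^N}=\sup_{\lambda\in2^{\mathbb Z}}\langle\lambda\rangle^N\sum_{|\gamma|\le2}\lambda^{|\gamma|-1/2}\|\nabla^\gamma\hat F\|_{L^2(\lambda/2\le|\xi|\le2\lambda)},\qquad\|G\|_{\mathcal K^N}=\|\hat G\|_{(N)}.$$

Set $y(\xi)=\xi/\langle\xi\rangle$, $k=(-\langle\xi\rangle,\xi)$, and
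$$b=B_*-B^{\mu\nu}k_\mu k_\nu,\qquad q_\pm=A_*\pm A^{\mu\nu}k_\mu k_\nu,\qquad f^*(t,\xi)=f(t,ty(\xi)).$$
Define $\varrho(y(\xi))=\frac12\langle\xi\rangle^3q_+|\hat G(\xi)|^2$, with $\varrho=0$ outside the unit ball, and let $\varrho_t(x)=t^{-3}\varrho(x/t)$. The asymptotic wave and phase are
$$V^\circ(t)=F+\int_0^te^{is|D|}\varphi_s\varrho_s\,ds,\qquad u^\circ=-\operatorname{Im}|D|^{-1}e^{-it|D|}V^\circ,$$
$$\Theta^\circ(t,\xi)=\frac{b}{2\langle\xi\rangle}\int_0^t(\varphi_su^\circ)^*(s,\xi)\,ds.$$
For the model of [O], $(V^\circ,e^{i\Theta^\circ(t,D)}G)$ is exactly the profile $(\mathscr V^{wa},\mathscr V^{kg})$ used there.

Let $\mathcal H^n=\dot H^{-1/2}\cap H^n$. For a solution of (1) on some half-line $[T,\infty)$, put
$$R^{wa}=(\partial_t-i|D|)u-e^{-it|D|}V^\circ,\qquad R^{kg}=(\partial_t-i\langle D\rangle)v-e^{-it\langle D\rangle+i\Theta^\circ(t,D)}G.$$
Call the solution **$n$-asymptotic** to $(F,G)$ if $(R^{wa},R^{kg})$ is continuous in $\mathcal H^n\times H^n$ and, for some $\epsilon>0$,
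$$\sup_{I_\tau}\big(\|R^{wa}\|_{\mathcal H^n}+\|R^{kg}\|_{H^n}\big)+\int_{I_\tau}\big(\|\partial^{\le1}(u-u^\circ)\|_{W^{2,\infty}}+\|R^{kg}\|_{W^{3,6}}\big)dt\lesssim\tau^{-\epsilon}.\tag2$$

Finally, let
$$\kappa=|B|\limsup_{t\to\infty}t\|\partial u^\circ(t)\|_{L^\infty}.$$
Lemmas 4 and 5 show that $\kappa\lesssim|B|(\|F\|_{\mathcal W^2}+\|G\|_{\mathcal K^6}^2)$, so $\kappa$ is always finite.

### The result

**Theorem.** *There are constants $C_n$, depending only on $n$, with the following property. Let $N\ge46$ and $n\ge4$ be integers, and let $(F,G)\in\mathcal W^N\times\mathcal K^N$ have arbitrary size.*

*(i) If $N\ge n+42+C_n\kappa$, then for some $T$ there is a solution of (1) on $[T,\infty)$ that is $n$-asymptotic to $(F,G)$. It satisfies*
$$\|R^{wa}\|_{\mathcal H^n}+\|R^{kg}\|_{H^n}\lesssim t^{-1/16}.$$
*Relative to the explicit refined profile $(u_0,v_0)$ of Section 3,*
$$\|\partial(u-u_0)\|_{\mathcal H^n}+\|\partial^{\le1}(v-v_0)\|_{H^n}\lesssim t^{-1+}.$$

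*(ii) If $n>C_0\kappa$, any two solutions that are $n$-asymptotic to $(F,G)$ coincide for all large $t$.*

The following points are new.

1. **There is no size restriction.** The wave operator is defined on all of $\bigcap_N\mathcal W^N\times\mathcal K^N$, in particular on all Schwartz data.
2. **In the semilinear case the regularity does not depend on the size.** If $B^{\mu\nu}=0$, then $\kappa=0$ and $N=46$ suffices.
3. **The data class is larger even for small data.** A Lorentz boost acts on Fourier profiles as $|\xi|\partial_{\xi_j}$ or $\langle\xi\rangle\partial_{\xi_j}$, so $Y_1\times Y_2\subset\mathcal W^{50}\times\mathcal K^{50}$. We use two weights instead of three. We also allow tails $u^\circ(0,x)\sim c/|x|$, which $Y_1$ excludes.

Large solutions are constructed only for large times, since the second equation in (1) can lose hyperbolicity where $u$ is large. Small solutions extend to $t=0$ (Section 5). We prove convergence in the norms of (2), and do not claim it in the vector-field norms of [O].

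### Method

The linearized system has coefficients of size $C/t$, so a direct energy estimate loses a power of $t$ that grows with the data. Two facts overcome this.

* To leading order, a perturbation of $u$ only rotates the phase of $v$, and this does not change the nonoscillating source of $u$. Analogous triangular structures appear in [GV, SW].
* The nonintegrable part of $\partial u$ lies in a thin strip around the light cone. Alinhac's ghost weight [Al] shows that Klein–Gordon waves are small there, at the cost of derivatives.

Together they give approximate solutions of high order without using further weights. We then correct these by an energy argument, in the spirit of [FST, LS]. The $\dot H^{-1/2}$ norm comes from [IP].

From now on $t\ge2$. Unless stated otherwise, $0\le n\le N-33$.

## 2. Klein–Gordon waves with slowly varying amplitudes

For wave perturbations $w$, always taken in $\dot H^{1/2}\subset L^3$, and Klein–Gordon perturbations $z$, write
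$$|w|_n=\|\partial w\|_{\mathcal H^n},\qquad\|z\|_n=\|\partial^{\le1}z\|_{H^n}.$$
Hölder's and Sobolev's inequalities, with $L^{3/2}\subset\dot H^{-1/2}$, give
$$\|Q(z,z')\|_{\mathcal H^n}\lesssim\|\partial^{\le1}z\|_{W^{n+1,6}}\|z'\|_n,\qquad\|w\mathcal Bz\|_{H^n}\lesssim|w|_n\|\partial^{\le1}z\|_{W^{n+1,6}}.\tag3$$
For $n\ge2$ we also have $\|Q(z,z)\|_{\mathcal H^n}\lesssim\|z\|_n^2$. If $|w|_n\to0$, Duhamel's formula gives
$$|w(t)|_n\lesssim\int_t^\infty\|\Box w\|_{\mathcal H^n}ds.\tag4$$

Define
$$\mathcal Uc=\mathcal F^{-1}(e^{-it\langle\xi\rangle}c),\qquad(\mathcal Mc)(t,ty(\xi))=e^{-3\pi i/4}t^{-3/2}e^{-it/\langle\xi\rangle}\langle\xi\rangle^{5/2}c(\xi),$$
with $\mathcal Mc=0$ for $|x|\ge t$. Since $dy=\langle\xi\rangle^{-5}d\xi$, the map $\mathcal M$ is an $L^2$ isometry. Also $f\mathcal Mc=\mathcal M(f^*c)$.

For time-dependent amplitudes set
$$[c]_m=\|c\|_{(m)}+t\|\dot c\|_{(m)}+t^2\|\langle\xi\rangle^m\ddot c\|_{L^2}.$$
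Because $H^2$ is an algebra contained in $L^\infty$,
$$\|cc'\|_{(m+m')}\lesssim\|c\|_{(m)}\|c'\|_{(m')},\qquad[cc']_{m+m'}\lesssim[c]_m[c']_{m'}.$$

**Lemma 1.** *For $2\le p\le\infty$,*
$$\|\mathcal Uc-\mathcal Mc\|_{L^2}\lesssim t^{-1}\|c\|_{(4)},\qquad\|\mathcal Uc\|_{L^p}+\|\mathcal Mc\|_{L^p}\lesssim t^{-3/2+3/p}\|c\|_{(4)}.$$

*Proof.* The second bound follows by interpolation from $H^2\subset L^\infty\cap\mathcal FL^1$ and the standard estimate $\|e^{-it\langle D\rangle}f\|_{L^\infty}\lesssim t^{-3/2}\|\langle D\rangle^3f\|_{L^1}$.

For the first, we may take $c\in C_c^\infty$ independent of time. In the coordinates $(t,x)=s(\langle\xi\rangle,\xi)$,
$$\Box=\partial_s^2+3s^{-1}\partial_s-s^{-2}\Delta_H,\qquad\Delta_H=(\delta_{ij}+\xi_i\xi_j)\partial_{\xi_i}\partial_{\xi_j}+3\xi\cdot\nabla_\xi,$$
and $\mathcal Mc$ is a constant times $s^{-3/2}e^{-is}\langle\xi\rangle c$. Hence
$$(\Box+1)\mathcal Mc=-t^{-2}\mathcal M\big(\langle\xi\rangle(\tfrac34+\Delta_H)(\langle\xi\rangle c)\big),$$
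which has $L^2$ norm $O(t^{-2}\|c\|_{(4)})$. By stationary phase, the energy of $\mathcal Uc-\mathcal Mc$ tends to zero. The energy inequality, integrated from infinity, finishes the proof. ∎

**Lemma 2.** *We have*
$$\|f\,\mathcal Uc-\mathcal U(f^*c)\|_{H^n}\lesssim\Big(t^{-1}\|f\|_{W^{n,\infty}}+t^{-1}\|f^*\|_{(-5)}+\sum_{j=1}^n\|\langle\xi\rangle^{-5}(\nabla^jf)^*\|_{L^2}\Big)\|c\|_{(n+9)}.$$

*Proof.* Apply $\nabla^\gamma$ and write $c_\gamma=(i\xi)^\gamma c$. The terms with no derivative on $f$ equal
$$f(\mathcal U-\mathcal M)c_\gamma-(\mathcal U-\mathcal M)(f^*c_\gamma).$$
The others have the form $\nabla^\delta f\,(\mathcal U-\mathcal M)c_{\gamma-\delta}+\mathcal M((\nabla^\delta f)^*c_{\gamma-\delta})$ with $\delta\neq0$. Apply Lemma 1. ∎

**Lemma 3.** *Put*
$$\Pi(c,c')=-\tfrac18\operatorname{Re}\big(\mathcal U(q_-c)\,\mathcal Uc'\big),\qquad\Gamma(c,c')=\tfrac12\operatorname{Re}\big(\mathcal M(q_+c)\overline{\mathcal Mc'}\big).$$
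*Then*
$$\|Q(\operatorname{Re}\mathcal Uc,\operatorname{Re}\mathcal Uc')-\Box\Pi-\varphi(D)\Gamma\|_{\mathcal H^n}\lesssim t^{-2}[c]_{n+8}[c']_{n+8},$$
$$t|\Pi|_n+t^3\|\partial^{\le1}\Pi\|_{W^{n,\infty}}\lesssim[c]_{n+8}[c']_{n+8}.$$

*Proof.* The second bound follows from Lemma 1 and Hölder's inequality. For the first, write $\equiv$ for equality up to an error of the stated size.

By Lemma 1, $\mathcal Uc_1\,\mathcal Uc_2-\mathcal Mc_1\,\mathcal Mc_2$ is $O(t^{-2}\|c_1\|_{(4)}\|c_2\|_{(4)})$ in $L^{3/2}\cap L^2$. The same holds with the second factors conjugated. In a product of two $\mathcal M$'s, a real symbol can be moved exactly from one factor to the other. By Leibniz's rule, the factors $k_\mu$ can therefore be moved between the two $\mathcal U$'s modulo $\equiv$.

Terms containing a time derivative of an amplitude are $\equiv0$, by the $L^2\times L^6$ and $L^2\times L^\infty$ bounds. Thus $\partial_\mu$ acts on $\mathcal Uc$ as $ik_\mu$. Since $k_0^2-|\xi|^2=1$,
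$$Q(\mathcal Uc,\mathcal Uc')\equiv\mathcal U(q_-c)\,\mathcal Uc'\equiv-\tfrac14\Box\big(\mathcal U(q_-c)\,\mathcal Uc'\big).$$
Likewise $Q(\mathcal Uc,\overline{\mathcal Uc'})\equiv f:=\mathcal U(q_+c)\overline{\mathcal Uc'}$, and $\nabla f\equiv0$. Hence
$$f\equiv\varphi(D)f\equiv\varphi(D)\big(\mathcal M(q_+c)\overline{\mathcal Mc'}\big).$$
Add the two contributions and take half the real part. ∎

## 3. The refined profile

On the shell $S_R=\{R\le\langle\xi\rangle\le2R\}$ we have $|\nabla^jy|\lesssim R^{-j}$ and $t-|ty|\ge d_R:=t/(8R^2)$. Changing variables gives, for $m\le2$,
$$\|f^*\|_{H^m(S_R)}\lesssim t^{-3/2}R^{5/2}\sum_{j\le m}(t/R)^j\|\nabla^jf\|_{L^2(|x|\le t-d_R)}.\tag5$$

**Lemma 4.** *Let $N\ge2$, $\|V\|_{\mathcal W^N}\le1$ and $U=|D|^{-1}e^{-it|D|}V$. Let $U'$ be $\nabla^{j+1}U$ or $\nabla^j|D|U$, with $0\le j\le N-2$. Then*
$$|U|\lesssim t^{-1}\log t,\qquad|U'|\lesssim t^{-1}\langle t-|x|\rangle^{-1/2},\qquad\|U^*\|_{(-5)}+t\|\langle\xi\rangle^{-5}(U')^*\|_{L^2}\lesssim t^{-1}.$$
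*If $\hat V=0$ for $|\xi|\le L/t$, then $\|U^*\|_{(-5)}\lesssim t^{-1}L^{-1/2}$.*

*Proof.* Let $\Sigma_d=\{||x|-t|\ge d\}$. First suppose that $\hat f$ is supported in $1/2\le|\xi|\le2$ and $\|\hat f\|_{H^2}\le1$. At these frequencies $e^{-it|D|}$ has a kernel bounded by $C\langle t\rangle^{-1}\langle|x|-t\rangle^{-10}$, for all $t\ge0$.

Split $f$ at $|x|=d/2$. The outer part is $O(\langle d\rangle^{-2})$ in $L^2$ and $O(\langle d\rangle^{-1/2})$ in $L^1$. On $\Sigma_d$, the inner part involves only the rapidly decaying tail of the kernel. Thus
$$\|e^{-it|D|}f\|_{L^2(\Sigma_d)}\lesssim\langle d\rangle^{-2},\qquad\|e^{-it|D|}f\|_{L^\infty(\Sigma_d)}\lesssim\langle t\rangle^{-1}\langle d\rangle^{-1/2}.$$
By rescaling, the Littlewood–Paley pieces of $U$ satisfy
$$\|\nabla^jU_\lambda\|_{L^2(\Sigma_d)}\lesssim\frac{\lambda^{j-1/2}}{\langle\lambda\rangle^N\langle\lambda d\rangle^2},\qquad\|\nabla^jU_\lambda\|_{L^\infty(\Sigma_d)}\lesssim\frac{\lambda^{j+1}}{\langle\lambda\rangle^N\langle\lambda t\rangle\langle\lambda d\rangle^{1/2}}.$$
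The same holds with one $\nabla$ replaced by $|D|$.

Summing in $\lambda$ gives the pointwise bounds. It also gives $\|U'\|_{L^2(\Sigma_d)}\lesssim d^{-1/2}$, so $\|(U')^*\|_{L^2(S_R)}\lesssim t^{-2}R^{7/2}$ by (5).

Using $\langle\lambda d\rangle^{-2}\le(\lambda d)^{-j}$ for $j\le2$ in (5) gives $\|U_\lambda^*\|_{H^2(S_R)}\lesssim t^{-1}(\lambda t)^{-1/2}R^{9/2}$. For $\lambda t\le1$, the pointwise bound gives $\|U^*_\lambda\|_{W^{2,\infty}}\lesssim\lambda$. Hence
$$\|U_\lambda^*\|_{(-5)}\lesssim t^{-1}\min\big(\lambda t,(\lambda t)^{-1/2}\big),$$
and we sum in $\lambda$. ∎

Define the correction
$$V^r(t)=-\int_t^\infty e^{is|D|}(\varphi(D)-\varphi_s)\varrho_s\,ds.$$

**Lemma 5.** *We have $\|V^\circ(t)-F\|_{\mathcal W^N}\lesssim\|G\|^2_{\mathcal K^6}$ and $\|V^r(t)\|_{\mathcal W^N}+\|V^r(t)\|_{\mathcal H^N}\lesssim t^{-1/16}$.*

*Proof.* The inverse of $y(\xi)$ has first and second derivatives $O(\langle\xi\rangle^3)$ and $O(\langle\xi\rangle^5)$. Approximating $\hat G$ by compactly supported functions therefore gives $\|\varrho\|_{H^2(\mathbb R^3)}\lesssim\|G\|^2_{\mathcal K^6}$. The bounds below are linear in this norm.

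Let $H$ be $V^\circ-F$ or $-V^r$. In polar coordinates $\xi=r\omega$,
$$r\hat H(r\omega)=\int e^{ip}\chi(p/r,r)\hat\varrho(p\omega)\,dp.$$
In the first case the range is $[0,rt]$ and $\chi(s,r)=\varphi(\langle s\rangle^{7/8}r)$. In the second it is $[rt,\infty)$ and $\chi=\varphi(r)-\varphi(\langle s\rangle^{7/8}r)$. The integrand vanishes unless $r\le2$ and $p\ge L$, where $L=0$ in the first case and $L\sim t^{1/8}$ in the second.

To bound the $\mathcal W^N$ norm, we apply at most two of $r\partial_r$ and the rotation fields $\Omega$, and estimate in $L^2(r^{-1}dr\,d\omega)$ on each dyadic shell. These derivatives of $\chi(p/r,r)$ are bounded. The integral terms are therefore controlled by
$$\sum_{|\gamma|\le2}\int_L^\infty\|\widehat{\Omega^\gamma\varrho}(p\,\cdot)\|_{L^2(S^2)}dp\lesssim\langle L\rangle^{-1/2}.$$
Here we used $\Omega^\gamma\varrho\in L^1$ for $p\le1$, and Cauchy–Schwarz with $\Omega^\gamma\varrho\in L^2$ for $p\ge1$.

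With $\zeta=t\xi$, the endpoint terms are bounded by $1_{|\zeta|\ge L}|\zeta|\langle\zeta\rangle(|\hat\varrho|+|\nabla\hat\varrho|)(\zeta)$. Since $\varrho\in H^2$ has compact support, their norm on $|\zeta|\sim\mu$ is $O(\langle\mu\rangle^{-3/2})$. This proves both $\mathcal W^N$ bounds.

Finally, by scaling,
$$\|(\varphi(D)-\varphi_s)\varrho_s\|_{\mathcal H^N}\lesssim s^{-1}\||\zeta|^{-1/2}\hat\varrho\|_{L^2(|\zeta|\gtrsim s^{1/8})}\lesssim s^{-1-5/16},$$
which we integrate in $s$. ∎

The **refined profile** is
$$u_0=-\operatorname{Im}|D|^{-1}e^{-it|D|}(V^\circ+V^r),\qquad v_0=\operatorname{Re}\mathcal Ua,\qquad a=i\langle\xi\rangle^{-1}e^{i\Theta}\hat G,$$
where
$$\Theta=\Theta^\circ-\frac b{2\langle\xi\rangle}\int_t^\infty(u_0-\varphi_su^\circ)^*ds.$$
It satisfies $\partial_tu_0=\operatorname{Re}e^{-it|D|}(V^\circ+V^r)$ and
$$\Box u_0=\varphi(D)\varrho_t=\varphi(D)\Gamma(a,a),\qquad\dot\Theta=\frac b{2\langle\xi\rangle}u_0^*.\tag6$$

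By Lemma 5, $u_0$ and $\nabla^j\partial u_0$ obey the bounds for $U$ and $U'$ in Lemma 4. The difference $u_0-u^\circ$ obeys them with an extra factor $t^{-1/16}$. In particular, $\kappa$ is unchanged if $u^\circ$ is replaced by $u_0$.

The last assertion of Lemma 4 applies to $(1-\varphi_t)u^\circ$ with $L\sim t^{1/8}$. Hence
$$\|\Theta-\Theta^\circ\|_{(-6)}\lesssim t^{-1/16}.\tag7$$

For $0\le s\le2$, the function $\varphi_su^\circ$ is bounded with all its spatial derivatives, so $\|\Theta(2)\|_{(-6)}<\infty$. Now (6) and Lemma 4 give $[\Theta]_{-6}\lesssim\log t$. Since $\Theta$ is real and $H^1\subset L^4$, we have $\|e^{i\Theta}\|_{(-12)}\lesssim(1+\|\Theta\|_{(-6)})^2$. Differentiating in time gives $[e^{i\Theta}]_{-18}\lesssim t^{0+}$. Consequently
$$[a]_{N-18}\lesssim t^{0+},\qquad\|\partial^{\le1}v_0\|_{W^{n+1,p}}\lesssim t^{-3/2+3/p+}\quad(2\le p\le\infty).\tag8$$

Write $P_h=\Box+1-h\mathcal B$. For any amplitude $c$,
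$$(\Box+1)\mathcal Uc=\mathcal U(\ddot c-2i\langle\xi\rangle\dot c),\qquad\mathcal B\,\mathcal Uc=\mathcal U(bc+2iB^{0j}\xi_j\dot c).$$
Lemma 2 with $f=u_0$, Lemma 4 and (6) then give
$$\big\|P_{u_0}\mathcal Uc+2i\,\mathcal U\big(\langle\xi\rangle(\dot c-i\dot\Theta c)\big)\big\|_{H^n}\lesssim t^{-2+}[c]_{n+11}.\tag9$$

**Comparison of the two profiles.** Let $(w,z)=(u-u_0,v-v_0)$. Then
$$R^{wa}=(\partial_t-i|D|)w+e^{-it|D|}V^r,$$
$$R^{kg}=(\partial_t-i\langle D\rangle)z+\mathcal U\big((e^{i\Theta}-e^{i\Theta^\circ})\hat G\big)+\operatorname{Re}\mathcal U\dot a.$$
By Lemma 5, (7) and (8), the terms not involving $(w,z)$ are $O(t^{-1/16})$ in $\mathcal H^n\times H^n$.

Writing $e^{i\Theta}-e^{i\Theta^\circ}=i(\Theta-\Theta^\circ)\int_0^1e^{i(\Theta^\circ+s(\Theta-\Theta^\circ))}ds$ shows that this difference is $O(t^{-1/16+})$ in $\|\cdot\|_{(-18)}$. By Lemma 1, the last two terms of $R^{kg}$ are $O(t^{-17/16+})$ in $W^{3,6}$. The same rate holds for $\|\partial^{\le1}(u_0-u^\circ)\|_{W^{2,\infty}}$. Thus (2) is equivalent to the existence of $\epsilon>0$ with
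$$\sup_{I_\tau}(|w|_n+\|z\|_n)+\int_{I_\tau}\big(\|\partial^{\le1}w\|_{W^{2,\infty}}+\|\partial^{\le1}z\|_{W^{3,6}}\big)dt\lesssim\tau^{-\epsilon}.\tag{10}$$

## 4. The linearized system

On $[T,\infty)$ define
$$\|(w,z)\|_{n,\beta}=\sup_{t\ge T}t^\beta(|w|_n+\|z\|_n),\qquad\|(f,g)\|'_{n,\beta}=\sup_{\tau\ge T}\tau^\beta\int_{I_\tau}(\|f\|_{\mathcal H^n}+\|g\|_{H^n})\,dt.$$
We write $\|z\|_{n,\beta}$ and $\|g\|'_{n,\beta}$ when the first component is zero. Solutions are assumed continuous in their energy spaces. **All implicit constants in this section are independent of $T$.**

Split $u_0=u^\sharp+u^\flat$, where $u^\sharp=u_0\,\varphi((|x|-t)/\sqrt t)$. For $t\ge16$, Lemma 4 gives
$$\|u^\sharp\|_{W^{n,\infty}}+\|u^\flat\|_{W^{n,\infty}}\lesssim t^{-1+},\qquad\|\partial u^\flat\|_{W^{n,\infty}}\lesssim t^{-5/4}.\tag{11}$$

Fix a small $c_*>0$ depending only on $\mathcal B$. Take $T\ge16$ so large that $|u_0|\le c_*$ for $t\ge T$. Given $0<\sigma\le1/4$, call $h$ *admissible* if $|h|\le c_*$ and $h=h'+h''$, with
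$$\int_{I_\tau}\big(\|\partial^{\le1}h'\|_{W^{n,\infty}}+|h''|_{\max(n,2)}\big)dt\le\tau^{-\sigma}\qquad(\tau\ge T).$$

**Lemma 6.** *Let $\beta>0$. The following hold uniformly in admissible $h$.*

*(a) If $\|g\|'_{n,\beta}<\infty$, the equation $P_{u^\flat+h}z=g$ has a unique solution with $\|z\|_n\to0$. It satisfies $\|z\|_{n,\beta}\lesssim\|g\|'_{n,\beta}$.*

*(b) If $P_{u^\flat+h}z=g$ or $P_{u_0+h}z=g$, then*
$$\|u^\sharp z\|_{L^1(I_\tau;H^n)}\lesssim\tau^{-1/4+}\big(\sup_{I_\tau}\|z\|_n+\|g\|_{L^1(I_\tau;H^n)}\big).$$
*For $n\ge2$, the same bound holds for $\|u^\sharp\mathcal Bz\|_{L^1(I_\tau;H^{n-2})}$.*

*(c) There is $c_n$, depending only on $n$, such that the following holds for $\beta>c_n\kappa$ and $T$ sufficiently large. If $P_{u_0+h}z=g$ and $\|z\|_{n,\beta}<\infty$, then $\|z\|_{n,\beta'}\lesssim\|g\|'_{n,\beta'}$ for every $\beta'\ge\beta$.*

*Proof.* Consider $L=\Box+1-h_1B^{\mu\nu}\partial_\mu\partial_\nu-h_2B_*$ with $|h_1|,|h_2|\le2c_*$. Put $g^{ij}=\delta^{ij}+h_1B^{ij}$ and
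$$e[z]=z_t^2+g^{ij}z_iz_j+(1-h_2B_*)z^2,\qquad J^i=2g^{ij}z_tz_j+2h_1B^{0i}z_t^2.$$
We choose $c_*$ so that $e$ is within a factor two of $|\partial^{\le1}z|^2$. Then, with an absolute implicit constant,
$$\partial_te-\operatorname{div}J=2z_tLz+O\big((|B||\partial h_1|+|B_*||\partial h_2|)e\big).\tag{12}$$

We apply (12) to $\nabla^\gamma z$ for $|\gamma|\le n$, which is justified by Friedrichs mollification. Leibniz's rule and Sobolev embedding give
$$\|[\nabla^\gamma,h]\nabla\partial z\|_{L^2}+\|[\nabla^\gamma,h]z\|_{L^2}\lesssim\big(\|\nabla h'\|_{W^{n,\infty}}+|h''|_{\max(n,2)}\big)\|z\|_n.$$
For $h''$, use $L^\infty\times L^2$ when one derivative falls on it, and $L^4\times L^4$ otherwise. Together with (11), this shows that all errors due to $u^\flat$ and $h$ have coefficients integrable on $[T,\infty)$.

(a) Gronwall's inequality gives $\|z(t)\|_n\lesssim\|z(S)\|_n+\int_t^S\|g\|_{H^n}$ for $S\ge t$. This proves the estimate and uniqueness. It also shows that the solutions with zero data at $S$ converge as $S\to\infty$.

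(b) On a single interval $I_\tau$, the coefficients due to $u_0$ also have bounded integral, because $\|\partial u_0\|_{W^{n,\infty}}\lesssim1/t$. Multiply (12) by $\arctan((|x|-t)/\sqrt\tau)$ and integrate over $I_\tau\times\mathbb R^3$. We have
$$e+J\cdot x/|x|\ge(z_t+\partial_rz)^2+z^2-C(|h_1|+|h_2|)e$$
and $\tau^{-1/2}\int_{I_\tau}\|h_i\|_{L^\infty}\lesssim1$. Therefore
$$\sum_{|\gamma|\le n}\int_{I_\tau}\int_{||x|-t|\le3\sqrt\tau}\big(|\nabla^\gamma z|^2+|(\partial_t+\partial_r)\nabla^\gamma z|^2\big)\lesssim\tau^{1/2}\big(\sup_{I_\tau}\|z\|_n+\|g\|_{L^1(I_\tau;H^n)}\big)^2.$$
This also controls $\partial_t\nabla^\gamma z$ in the strip for $|\gamma|\le n-1$. The strip contains the support of $u^\sharp$. Cauchy–Schwarz in time and (11) give the factor $\tau^{-1+}\tau^{1/2}\tau^{1/4}=\tau^{-1/4+}$.

(c) Take $h_1=u_0+h$ and $h_2=u^\flat+h$, so that $Lz=g+B_*u^\sharp z$. For small $\eta>0$ let
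$$\mathcal E^2=\sum_{|\gamma|\le n}\eta^{2|\gamma|}\int e[\nabla^\gamma z]\,dx.$$
Terms with exactly one derivative on $u_0$ contribute at most $c_n|B|\|\partial u_0\|_{L^\infty}\mathcal E$ to $|\mathcal E'|$. Terms with more derivatives on $u_0$ are of lower order in $z$, and contribute $O(\eta t^{-1}\mathcal E)$.

Fix $\beta_0\in(c_n\kappa,\beta)$, then $\eta$ small, then $T$ large. We obtain
$$|\mathcal E'|\le(\beta_0/t+\ell(t))\mathcal E+C\|Lz\|_{H^n},\qquad\int_T^\infty\ell\lesssim1.$$
Since $t^{\beta_0}\mathcal E\to0$, it follows that $\mathcal E(t)\lesssim\int_t^\infty(s/t)^{\beta_0}\|Lz\|_{H^n}ds$. By (b),
$$\|z\|_{n,\beta}\lesssim\|g\|'_{n,\beta}+T^{-1/5}\|z\|_{n,\beta}.$$
Absorbing the last term proves the case $\beta'=\beta$. Applying that case on every half-line $[t,\infty)$, $t\ge T$, gives the claim for $\beta'>\beta$. ∎

The next lemma treats the coupling. The response $\tilde z$ to a wave $w$ decays at the same rate as $w$, but the wave $\tilde w$ that it generates decays faster.

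**Lemma 7.** *Fix $0<\sigma\le1/4$. There is a linear map $w\mapsto(\tilde w,\tilde z)$, independent of $n$ and $\beta$, with the following property. If $\beta>3\sigma$ and $|w|_n\le t^{-\beta}$ on $[T,\infty)$, then*
$$\|\tilde z\|_{n+2}\lesssim t^{-\beta},\qquad|\tilde w|_n+\|\partial^{\le1}\tilde w\|_{W^{n,\infty}}+\|\partial^{\le1}\tilde z\|_{W^{n,6}}\lesssim t^{-\beta-\sigma+},$$
$$\|\Box\tilde w-2Q(v_0,\tilde z)\|_{\mathcal H^n}+\|P_{u_0}\tilde z-w\mathcal Bv_0\|_{H^n}\lesssim t^{-1-\beta-\sigma+}.$$

*Proof.* Let $w_\ell=\varphi(t^{1-2\sigma}D)w$. The $\dot H^{1/2}\times\dot H^{-1/2}$ bound on $(w,\partial_tw)$, with Hölder's and Bernstein's inequalities, gives
$$\|w_\ell\|_{L^2(|x|\le t)}\lesssim t^{1/2-\beta},\qquad\|\partial w_\ell\|_{H^n}\lesssim t^{\sigma-1/2-\beta},$$
$$\|\nabla^2w_\ell\|_{L^2}\lesssim t^{3\sigma-3/2-\beta},\qquad\|w_\ell\|_{W^{n,\infty}}\lesssim t^{2\sigma-1-\beta}.$$
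The time derivative of the cutoff contributes only $t^{-\sigma-1/2-\beta}$ to the second bound. By (5), for $j\le n$,
$$\|w_\ell^*\|_{(-3)}\lesssim t^{3\sigma-1-\beta},\qquad\|\langle\xi\rangle^{-3}(\nabla^j\partial w_\ell)^*\|_{L^2}\lesssim t^{\sigma-2-\beta}.\tag{13}$$

Define
$$\theta=-\frac b{2\langle\xi\rangle}\int_t^\infty w_\ell^*\,ds,\qquad c=i\theta a,\qquad\tilde z=\operatorname{Re}\mathcal Uc,\qquad\tilde w=2\Pi(a,c).$$
By (13) and (8), $[\theta]_{-4}\lesssim t^{3\sigma-\beta}$ and $[c]_{N-22}\lesssim t^{3\sigma-\beta+}$. Recall that $n+11\le N-22$, and note that $3\sigma-1\le-\sigma$.

The case $m=0$ of (5) gives $\|\langle\xi\rangle^{-4}\theta\|_{L^2}\lesssim t^{-\beta}$. Since $|a|\lesssim\langle\xi\rangle^{-N}$ uniformly in time, we get $\|\tilde z\|_{n+2}\lesssim t^{-\beta}+t^{-1}[c]_{n+2}\lesssim t^{-\beta}$. The other size bounds follow from Lemmas 1 and 3.

Because $\theta$ is real,
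$$\Gamma(a,i\theta a)=0.$$
Lemma 3 therefore gives the estimate for $\Box\tilde w-2Q(v_0,\tilde z)$.

Finally, $-2i\langle\xi\rangle(\dot c-i\dot\Theta c)=w_\ell^*ba$. Write $\equiv$ for equality modulo $O(t^{3\sigma-2-\beta+})$ in $H^n$. Using (9), then Lemma 2 with (13), then (8),
$$P_{u_0}\mathcal Uc\equiv\mathcal U(w_\ell^*ba)\equiv w_\ell\,\mathcal U(ba)\equiv w_\ell\,\mathcal B\,\mathcal Ua.$$
Take real parts. The remaining term satisfies
$$\|(w-w_\ell)\mathcal Bv_0\|_{H^n}\lesssim t^{1/2-\sigma}|w|_n\,t^{-3/2+}\lesssim t^{-1-\beta-\sigma+}.\qquad∎$$

**Proposition 8.** *Let $\beta>3\sigma$, let $h$ be admissible, and suppose that*
$$\Box w-2Q(v_0,z)=f,\qquad P_{u_0+h}z-w\mathcal Bv_0=g.\tag{14}$$
*Assume $K:=\|(w,z)\|_{n,\beta}+\|(f,g)\|'_{n,\beta+\sigma}<\infty$, and put $\zeta=z-\tilde z$. Then:*

*(a) $\|\zeta\|_{n,\beta}+\|P_{u_0+h}\zeta\|'_{n,\beta+\sigma/2}\lesssim K$.*

*(b) $\|(w,z)\|_{n,\beta+\sigma/4}\lesssim K+\|\zeta\|_{n,\beta+\sigma/2}$.*

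*(c) If $\beta>c_n\kappa$ and $T$ is sufficiently large, then $\|(w,z)\|_{n,\beta+\sigma/4}\lesssim K$.*

*Proof.* We have
$$P_{u_0+h}\zeta=g+(w\mathcal Bv_0-P_{u_0}\tilde z)+h\mathcal B\tilde z.$$
Lemma 7, admissibility and (3) give (a).

Next,
$$\Box(w-\tilde w)=f+2Q(v_0,\zeta)+\big(2Q(v_0,\tilde z)-\Box\tilde w\big).$$
By (3) and (8), $\|Q(v_0,\zeta)\|_{\mathcal H^n}\lesssim t^{-1+}\|\zeta\|_n$. So (4) and Lemma 7 give the bound on $w$ in (b). Lemma 7, applied again with rate $\beta+\sigma/4$, bounds $\tilde z$ and hence $z$.

Part (c) follows from (a), Lemma 6(c) and (b). ∎

## 5. Existence

Set $C_n=12c_n$.

### Step 1: approximate solutions of high order

The *residual* of a pair $(u,v)$ is $(Q(v,v)-\Box u,\,-P_uv)$. Write $(f,g)\in\mathcal Y^m_\beta$ if
$$\int_{I_\tau}(\|f\|_{\mathcal H^m}+\|g\|_{H^m})\,dt\lesssim\tau^{-\beta+}.$$
Write $(w,z)\in\mathcal X^m_\beta$ if
$$\sup_{I_\tau}(|w|_m+\|z\|_m)+\tau^{-3/4}\int_{I_\tau}\big(\|\partial^{\le1}w\|_{W^{m-2,\infty}}+\|\partial^{\le1}z\|_{W^{m-2,6}}\big)dt\lesssim\tau^{-\beta+}.$$

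Start with $(\bar w,\bar z)=(\Pi(a,a),0)$, which lies in $\mathcal X_1^{N-33}$. By Lemma 3, (6) and (9), the residual of $(u_0+\bar w,v_0+\bar z)$ lies in $\mathcal Y_1^{N-33}$.

**Claim.** *Let $4\le m\le N-33$ and $\beta\ge1$. Suppose $(\bar w,\bar z)\in\mathcal X_1^m$, and the residual $(f,g)$ of $(u_0+\bar w,v_0+\bar z)$ lies in $\mathcal Y_\beta^m$. Then adding a suitable $(w,z)\in\mathcal X_\beta^m$ gives a residual in $\mathcal Y_{\beta+1/4}^{m-3}$.*

To prove this, solve from infinity
$$P_{u^\flat}z'=g,\qquad\Box w'=f+2Q(v_0,z').$$
Lemma 6(a) and (4) give $|w'|_m+\|z'\|_m\lesssim t^{-\beta+}$. Moreover, $(\Box+1)z'=g+u^\flat\mathcal Bz'$ is $O(\tau^{-\beta+})$ in $L^1(I_\tau;H^{m-1})$.

We use Strichartz's estimates [St],
$$\|e^{it|D|}\phi\|_{L^4(\mathbb R^{1+3})}\lesssim\|\phi\|_{\dot H^{1/2}},\qquad\|e^{it\langle D\rangle}\phi\|_{L^4(\mathbb R^{1+3})}\lesssim\|\phi\|_{H^{1/2}}.$$
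With Duhamel's formula, they bound $\partial^{\le1}w'$ in $L^4(I_\tau;W^{m-1,4})$ and $\partial^{\le1}z'$ in $L^4(I_\tau;W^{m-3/2,4})$ by $\tau^{-\beta+}$. Sobolev embedding and Hölder's inequality in time give $(w',z')\in\mathcal X^m_\beta$.

Apply Lemma 7 to $w'$ with $\sigma=1/4$, and set $(w,z)=(w'+\tilde w,z'+\tilde z)$. This pair lies in $\mathcal X_\beta^m$. The new residual has components
$$\big(2Q(v_0,\tilde z)-\Box\tilde w\big)+Q(2\bar z+z,z)$$
and
$$u^\sharp\mathcal Bz'+\big(w'\mathcal Bv_0-P_{u_0}\tilde z\big)+\tilde w\mathcal Bv_0+w\mathcal B\bar z+(\bar w+w)\mathcal Bz.$$

Lemma 6(b) handles $u^\sharp\mathcal Bz'$. Lemma 7, with (3) and (8), handles the two differences and $\tilde w\mathcal Bv_0$. Each remaining term pairs a component of $\mathcal X_1^m$ with one of $\mathcal X_\beta^m$. By (3), its integral over $I_\tau$ at regularity $m-3$ is $O(\tau^{3/4-1-\beta+})$. This proves the claim.

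Apply the claim $J=2+\lceil4c_n\kappa\rceil$ times. The hypothesis of (i) gives $N-33-3J\ge n$. We obtain
$$(\bar w,\bar z)\in\mathcal X_1^{n+3}\quad\text{with residual}\quad(\bar f,\bar g)\in\mathcal Y^n_{1+J/4}.$$

### Step 2: an exact solution

Put $\sigma=1/8$ and $\beta=5/4+c_n\kappa$, so that $\beta+\sigma<1+J/4$. The pair $(u_0+\bar w+w,\,v_0+\bar z+z)$ solves (1) exactly when (14) holds with
$$h=\bar w+w,\qquad f=\bar f+Q(2\bar z+z,z),\qquad g=\bar g+w\mathcal B\bar z.$$

Solve this system backward with zero data at a time $S>T$. We use the classical local theory [HKM]: for $n\ge4$, a solution in $H^{n+1}\times H^n$ exists and continues while that norm stays bounded and the equations stay uniformly hyperbolic. Continuity of $\partial w$ in $\dot H^{-1/2}$ follows from Duhamel's formula. Extend $w,z,f,g$ by zero for $t>S$.

Suppose the solution exists on $[T',\infty)$ for some $T'\ge T$, and $\|(w,z)\|_{n,\beta}\le1$ there. For $T$ large, $h$ is admissible with $h'=\bar w$ and $h''=w$. Indeed, $\|h\|_{L^\infty}\lesssim t^{-1+}$, and the integral in the definition is $O(\tau^{-1/4+}+\tau^{1-\beta})$.

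By (3), the terms of $(f,g)$ containing $\bar z$ have integrals $O(\tau^{-\beta-1/4+})$ over $I_\tau$. The term $Q(z,z)$ has integral $O(\tau^{1-2\beta})$. Thus $\|(f,g)\|'_{n,\beta+\sigma}\lesssim1$, and Proposition 8(c) gives
$$\|(w,z)\|_{n,\beta}\le T^{-1/32}\|(w,z)\|_{n,\beta+1/32}\le CT^{-1/32}.$$
The constant is independent of $T$, $T'$ and $S$. Choose $T$ so that the right side is at most $1/2$. Since $\|w\|_{L^2}$ is controlled on bounded intervals by $\partial_tw$, a continuity argument extends the solution to $[T,S]$, with
$$|w|_n+\|z\|_n\le t^{-\beta}.\tag{15}$$

Now let $S\to\infty$. The equations bound $\partial_t^2(w,z)$ in $H^{n-1}$ by a fixed locally integrable function of $t$. By Arzelà–Ascoli, a subsequence converges locally uniformly, together with the derivatives $\partial$ and $\nabla\partial$. The limit solves the system and satisfies (15). The linear theory gives its continuity in the energy space.

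Since $(\bar w,\bar z)\in\mathcal X_1^{n+3}$, we obtain $|u-u_0|_n+\|v-v_0\|_n\lesssim t^{-1+}$. Since $n\ge4$ and $\beta>1$, Sobolev embedding in (15) also gives (10). The comparison at the end of Section 3 completes the proof of (i). ∎

**Remark (small data).** Suppose the data have small norm $\varepsilon$ in $\mathcal W^{50}\times\mathcal K^{50}$, and take $n=4$. Then $t\|\partial u_0\|_{L^\infty}\lesssim\varepsilon$ for all $t\ge2$. So the argument works with $J=2$, $\beta=5/4$, and $T$ independent of the data. The functions $u_0,v_0,\bar w,\bar z,\bar f,\bar g$ all carry a factor $\varepsilon$, and the bootstrap closes with $\varepsilon$ in place of $1$. The solution is therefore $O(\varepsilon)$ at time $T$, and the local theory extends it to $[0,\infty)$.

## 6. Uniqueness

Let $(u,v)$ and $(u',v')$ be $n$-asymptotic to the same data, with $n\ge4$ and $n>C_0\kappa$. No upper bound on $n$ is needed here, because we use Section 4 only at regularities $0$ and $2$.

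Both solutions satisfy (10) at regularity $4$. Fix a common $\epsilon>0$ for this and for (2). The difference $(w,z)=(u-u',v-v')$ satisfies $\|(w,z)\|_{n,\epsilon}<\infty$. It solves (14) with
$$h=u-u_0,\qquad f=Q(v+v'-2v_0,z),\qquad g=w\mathcal B(v'-v_0).$$
For $\sigma<\epsilon$ and $T$ large, (10) shows that $h$ is admissible at regularities $0$ and $2$. By (3) and (10),
$$\|(f,g)\|'_{m,\beta+\sigma}\lesssim\|(w,z)\|_{m,\beta},\qquad m\in\{0,2\}.\tag{16}$$

Let $\beta_*\in[\epsilon,\infty]$ be the supremum of those $\beta$ for which $\|(w,z)\|_{0,\beta}<\infty$. We first show that $\beta_*>c_0\kappa$.

Suppose not. Then $\beta_*<n/12$, and we can fix
$$0<\sigma<\min\Big(\epsilon,\ \frac{\beta_*}{12},\ \frac14-\frac{2\beta_*}n\Big).$$
Take any $\beta\in(\beta_*/2,\beta_*)$ and put $\beta_2=\beta(1-2/n)$. Interpolation between regularities $0$ and $n$ gives $\|(w,z)\|_{2,\beta_2}<\infty$. Our choices ensure that $\beta_2>3\sigma$ and $\beta_2+1/4>\beta+\sigma$.

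Let $\zeta=z-\tilde z$. Proposition 8(a) at regularity $2$ and rate $\beta_2$, followed by Lemma 6(b), gives
$$\|u^\sharp\mathcal B\zeta\|'_{0,\beta+\sigma}<\infty.$$
We also have
$$P_{u^\flat+h}\zeta=P_{u_0+h}\zeta+u^\sharp\mathcal B\zeta.$$
Proposition 8(a) at regularity $0$ and Lemma 6(a) now give $\|\zeta\|_{0,\beta+\sigma/2}<\infty$. By Proposition 8(b), $\beta+\sigma/4\le\beta_*$. This is a contradiction when $\beta$ is close to $\beta_*$.

We may therefore fix $\beta>c_0\kappa$ with $\|(w,z)\|_{0,\beta}<\infty$. Choose $0<\sigma<\min(\epsilon,\beta/3,1/4)$. Proposition 8(c) and (16) give
$$\|(w,z)\|_{0,\beta}\le CT^{-\sigma/4}\|(w,z)\|_{0,\beta}$$
on $[T,\infty)$, with $C$ independent of $T$. For $T$ large this forces $(w,z)=0$, which proves (ii). ∎

## References

* [Al] S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).
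* [Bo] V. Borges, *Modified scattering and asymptotic completeness for a massive Dirac–wave system in dimension three*, arXiv:2611.18854.
* [CL] X. Chen and H. Lindblad, *Asymptotics and scattering for wave–Klein–Gordon systems*, arXiv:2301.07083.
* [FST] M. Flato, J. Simon and E. Taflin, *On global solutions of the Maxwell–Dirac equations*, Comm. Math. Phys. 112 (1987).
* [GV] J. Ginibre and G. Velo, *Long range scattering and modified wave operators for the Wave–Schrödinger system*, I and II, arXiv:math/0107087 and math/0302247; see also math/0606710 for the Maxwell–Schrödinger system.
* [HKM] T. Hughes, T. Kato and J. Marsden, *Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity*, Arch. Rational Mech. Anal. 63 (1977).
* [IP] A. Ionescu and B. Pausader, *On the global regularity for a wave–Klein–Gordon coupled system*, Acta Math. Sin. (Engl. Ser.) 35 (2019).
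* [LM] P. LeFloch and Y. Ma, *The global nonlinear stability of Minkowski space for self-gravitating massive fields: the wave–Klein–Gordon model*, Comm. Math. Phys. 346 (2016).
* [LS] H. Lindblad and A. Soffer, *Scattering and small data completeness for the critical nonlinear Schrödinger equation*, Nonlinearity 19 (2006).
* [O] Z. Ouyang, *Modified wave operators for the Wave-Klein-Gordon system*, arXiv preprint, October 2020.
* [St] R. Strichartz, *Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations*, Duke Math. J. 44 (1977).
* [SW] J. Shen and Y. Wu, *Modified wave operators for the critical long-range nonlinear Schrödinger equation*, arXiv:2611.31754.
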